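\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large \bf Two--sided bounds on $(\alpha+\beta)^{\pi}$\\[2mm]
from the two--photon amplitude.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\noindent{\large Abstract.}\\

The sum of the electric and magnetic pion polarizabilities has so far been extracted from $\gamma\gamma\to\pi\pi$ with a model for the crossed--channel exchanges. We replace this model by an inequality. A crossing sum rule with non--negative kernel equates an integral $I$ of the two--photon absorptive part to the weighted photoabsorption in all waves with $J\ge2$. We prove that these waves, whatever their masses and spins, shift a once--subtracted extraction at squared energy $s_1$ by an amount between $-\frac34 s_1I$ and $\frac14 s_1I$. The first constant is optimal and the second is within 4\% of optimal. This gives upper and lower bounds on $\alpha+\beta$ in terms of the two--photon amplitude alone. With the known $\rho$ and $\omega$ widths and an estimate of $I$, the remaining crossed--channel uncertainty is $^{+0.11}_{-0.14}$ if the amplitude is used at 0.9 and 1.3 GeV, and $^{+0.05}_{-0.07}$ at 0.6 and 1.2 GeV, in units of $10^{-4}\,{\rm fm}^3$. No new fit to data is made.

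\newpage

\noindent 1.\ \ The helicity 2 amplitude of $\gamma\gamma\to\pi\pi$ is measured around 1 GeV, while $\alpha+\beta$ is its Born--subtracted value at zero energy. Kaloshin, Persikov and Serebryakov \cite{KPS94} first connected the two. They described the background under the $f_2(1270)$ by the Born term, $\rho$ and $\omega$ exchange and a constant. In Gaussian units of $10^{-4}\,{\rm fm}^3$, used from now on, they found
\begin{equation}
\begin{aligned}
(\alpha+\beta)^{\pi^0}&=1.00\pm0.05\ \ \mbox{(Crystal Ball)},\\
(\alpha+\beta)^{\pi^+}&=0.22\pm0.06\ \ \mbox{(MARK-II)},\qquad 0.30\pm0.04\ \ \mbox{(CELLO)}.
\end{aligned}
\label{kps}
\end{equation}

The weak point is the extrapolation. When the same authors changed the form of the background, the $\pi^0$ value moved between 0.99 and 1.29 at nearly equal $\chi^2$ \cite{KPS95}. Fil'kov and Kashevarov used subtracted dispersion relations saturated by a fixed set of resonances, and obtained $0.98\pm0.03$ for $\pi^0$ and $0.18^{+0.11}_{-0.02}$ for $\pi^+$ \cite{FK}. The analysis of the Belle data in \cite{GM} also represents the left--hand cut by resonances. Dai and Pennington \cite{DP} find $0.60\pm0.06$ and $0.26\pm0.07$. When they vary the mass of one effective tensor exchange, their central values run from $-0.04$ to $0.90$ and from $0.17$ to $0.42$. For comparison, two--loop chiral perturbation theory gives $1.1\pm0.3$ and $0.16$ \cite{GIS}.

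None of these extractions bounds the effect of the omitted exchanges. The Baldin sum rule \cite{Baldin} turns known radiative widths into a lower limit on $\alpha+\beta$. It gives no upper limit unless the unmeasured photoabsorption is modelled \cite{Petr}.

Here we show that the two--photon amplitude itself limits the omitted exchanges. We use dispersion relations on hyperbolas \cite{HS}, applied to this reaction in \cite{HPS}, and the positivity of absorptive parts \cite{Martin}. Comparing two dispersion relations to constrain higher waves is an old idea in $\pi\pi$ scattering (see \cite{ATW} and references therein). It has returned in the form of null constraints \cite{null}, also for pions and photons at large $N_c$ \cite{largeN}. To our knowledge, the new results are the spin--independent inequality (\ref{kernel}) and the bounds (\ref{main})--(\ref{withV}) that follow from it.\\

\noindent 2.\ \ Let $\mu$ be the pion mass and $s$ the squared $\gamma\gamma$ energy. The variables $t$ and $u$ belong to the Compton channels. We work to order $e^2$ in the isospin limit, and all formulae hold for $\pi^+$ and $\pi^0$ separately. The helicity 2 amplitude is $(tu-\mu^4)M_{+-}$, and we put
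\begin{equation}
F=\frac{\mu}{2\pi}\left(M_{+-}-M_{+-}^{Born}\right),\qquad
F\big|_{s=0,\ t=u=\mu^2}=\alpha+\beta .
\end{equation}
Here $M_{+-}^{Born}=2e^2/[(t-\mu^2)(u-\mu^2)]$ for $\pi^+$, with $e^2=4\pi/137$, and it vanishes for $\pi^0$.

We follow $F$ at a fixed transverse momentum $p_\perp\ge0$ of the pion, that is, along the hyperbola
\begin{equation}
(t-\mu^2)(u-\mu^2)=a\,s,\qquad a=\mu^2+p_\perp^2 .
\label{curve}
\end{equation}
Since $F$ is symmetric in $t$ and $u$, this defines a function $F(s)$ with $F(0)=\alpha+\beta$. Points with $s\ge4a$ lie in the physical region of $\gamma\gamma\to\pi\pi$.

Besides unitarity and crossing, we make three standard assumptions.
\begin{itemize}
\item[(i)] $F$ has Mandelstam analyticity, with cuts starting at $4\mu^2$ in $s$, $t$ and $u$.
\item[(ii)] At fixed $s$ with $0\le s<4\mu^2$, $F$ obeys an unsubtracted dispersion relation. At $s=0$ this is the assumption behind the Baldin sum rule.
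\item[(iii)] Along (\ref{curve}), $F(s)=O(|s|^{1-\epsilon})$ for some $\epsilon>0$. Regge behaviour gives a decreasing $F$, so this is a weak requirement.
\end{itemize}

\noindent\underline{The Compton channel.} Put $y=t-\mu^2\ge3\mu^2$ and $L=J(J+1)$. Let $\sigma_J(y)\ge0$ be the part of the total $\gamma\pi$ cross section with angular momentum $J\ge1$. The helicity--conserving Compton amplitude is $(\mu^4-tu)M_{+-}$, and its absorptive part is $y\sum_J\sigma_J\,d^J_{11}$.

In terms of $\xi=\sin^2(\theta_{\gamma\pi}/2)=-st/y^2$ one has $\mu^4-tu=y^2(1-\xi)$ and $d^J_{11}=(1-\xi)Q_J(\xi)$, where
\begin{equation}
Q_J(\xi)=P^{(0,2)}_{J-1}(1-2\xi)={}_2F_1(1-J,J+2;1;\xi)=1-(L-2)\xi+\dots
\label{Q}
\end{equation}
Hence ${\rm Abs}_t\,M_{+-}=y^{-1}\sum_J\sigma_JQ_J$. We introduce the positive measures
\[
dw_J=\frac{\mu}{\pi^2}\,\frac{\sigma_J(y)\,dy}{y^2}.
\]
For a point of (\ref{curve}) with $0\le s<4\mu^2$, assumption (ii) reads
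\begin{equation}
F(s)=\sum_J\int dw_J\;Q_J\!\left(-\frac{s(y+\mu^2)}{y^2}\right)\frac{y\,(2y+s)}{2\,[\,y^2+(y+a)s\,]} .
\label{fixed}
\end{equation}
At $s=0$ this is the Baldin sum rule, $\alpha+\beta=\sum_J\int dw_J$.

The polynomial $Q_J(-x)$ has non--negative coefficients, so $[Q_J(-x)-1]/x$ increases with $x>0$. The convergence of (\ref{fixed}) at one positive $s$ therefore implies $\sum_J\int dw_J\,L/y<\infty$. It also allows termwise differentiation at $s=0$, which gives
\begin{equation}
F'(0)=\sum_J\int\frac{dw_J}{y^2}\left[(L-2)(y+\mu^2)-\frac{y+2a}{2}\right].
\label{slope}
\end{equation}

\noindent\underline{The relation along the hyperbola.} On (\ref{curve}) the Compton cut is mapped to $s=-\tau(y)$. We define
\begin{equation}
\tau=\frac{y^2}{y+a},\qquad h=\frac{y+2a}{2(y+a)},\qquad \xi_y=\frac{y+\mu^2}{y+a}.
\end{equation}
The last quantity is the value of $\xi$ on this cut. Since $0<\xi_y\le1$, the whole left--hand cut lies in the physical region of Compton scattering. From now on $Q_J$ means $Q_J(\xi_y)$.

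The side $s=-\tau-i0$ corresponds to $t+i0$. Using $(y/2)\,d\tau/dy=h\tau$, we find
\[
\frac1\pi\,{\rm Im}\,F(-\tau-i0)\,d\tau=\sum_J h\,\tau\,Q_J\,dw_J .
\]
By (i) and (iii), Cauchy's formula with one subtraction is then
\begin{equation}
F(s)=\alpha+\beta+\frac s\pi\int_{4\mu^2}^\infty\frac{{\rm Im}\,F(s')\,ds'}{s'(s'-s)}
-\sum_J\int dw_J\;hQ_J\,\frac{s}{s+\tau}.
\label{hyp}
\end{equation}
The last sum converges absolutely, because $|Q_J|\le L/2$ (see below).

We need two quantities built from the two--photon amplitude. For $s_1\ge4a$ they are
\begin{equation}
\begin{aligned}
\Lambda(s_1)&={\rm Re}\,F(s_1)-\frac{s_1}{\pi}\,{\rm P}\!\!\int_{4\mu^2}^\infty\frac{{\rm Im}\,F(s)\,ds}{s(s-s_1)},\\
I&=\frac1\pi\int_{4\mu^2}^\infty\frac{{\rm Im}\,F(s)}{s^2}\,ds .
\end{aligned}
\label{obs}
\end{equation}
For $p_\perp=0$ both involve only physical points.

For $p_\perp>0$, the interval $4\mu^2<s<4a$ has imaginary $\cos\theta$. There ${\rm Im}\,F$ is given by the series of physical partial waves, as in the Roy--Steiner equations. With the double spectral boundary of \cite{HPS}, this series converges if $p_\perp^2<s(s+12\mu^2)^2/[4(s-4\mu^2)^2]$. This holds at every $s$ when $p_\perp<0.6$ GeV.

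We now differentiate (\ref{hyp}) at $s=0$, use $h/\tau=(y+2a)/2y^2$, and compare with (\ref{slope}). The result is the sum rule
\begin{equation}
I=\sum_{J\ge2}\int\kappa_J\,dw_J,\qquad
\kappa_J=\frac{1}{y^2}\left[(L-2)(y+\mu^2)-(1-Q_J)\,\frac{y+2a}{2}\right].
\label{sr}
\end{equation}
The wave $J=1$ drops out, since $L=2$ and $Q_1=1$.\\

\noindent\underline{Inequalities for the kernel.} For all $J\ge1$ and $0\le\xi\le1$,
\begin{equation}
|Q_J(\xi)|\le\frac L2,\qquad (1-\xi)\,|Q_J(\xi)|\le1,\qquad 1-Q_J(\xi)\le(L-2)\,\xi .
\label{three}
\end{equation}
The first inequality is the classical bound $|P^{(0,2)}_n|\le\binom{n+2}{n}$ on $[-1,1]$ (\cite{Szego}, Theorem 7.32.1). The second is $|d^J_{11}|\le1$.

To prove the third, write $Q_J=\sum_{k<J}(-1)^kb_k\xi^k$. By (\ref{Q}),
\[
b_0=1,\qquad \frac{b_{k+1}}{b_k}=\frac{L-(k+1)(k+2)}{(k+1)^2}.
\]
Suppose first that $(L-12)\xi\le9$. The terms with $k\ge2$, if there are any, start with a positive one, alternate in sign and do not increase in modulus. Their sum is non--negative, which is the claim.

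Otherwise $L>21$ and $(L-2)\xi>9$. If $\xi\le7/8$, the second inequality gives $1-Q_J\le9$. If $\xi>7/8$, the first gives $1-Q_J\le1+L/2\le\frac78(L-2)$. In both cases $1-Q_J\le(L-2)\xi$.

Inserting this inequality into $\kappa_J$ gives
\begin{equation}
\kappa_J\ \ge\ \frac{(L-2)(y+\mu^2)(1-h)}{y^2}\ \ge\ \frac{L-2}{2(y+a)} .
\label{pos}
\end{equation}
Thus every term of (\ref{sr}) is non--negative, and $I\ge0$.

The essential step is that $\kappa_J$ dominates the kernel of (\ref{hyp}). For all $J\ge2$, $y\ge3\mu^2$ and $p_\perp\ge0$,
\begin{equation}
-\frac34\,(y+2a)\,\kappa_J\ \le\ hQ_J\ \le\ \frac14\,(y+2a)\,\kappa_J .
\label{kernel}
\end{equation}
After division by $h$, this says $-\frac32K\le Q_J\le\frac12K$ with $K=(y+a)\kappa_J$. We have $L\ge6$, and (\ref{pos}) gives $K\ge(L-2)/2$. There are three cases to check.
\begin{itemize}
\item The lower bound follows from $Q_J\ge-L/2\ge-\frac34(L-2)\ge-\frac32K$.
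\item If $Q_J\le1$, the upper bound follows from $1\le(L-2)/4\le K/2$.
\item If $Q_J>1$, then $J\ge3$, because $Q_2=1-4\xi$. The definition (\ref{sr}) gives $K\ge L-2+(Q_J-1)/2$. This is at least $2Q_J$ when $L-\frac52\ge\frac32Q_J$, which holds because $Q_J\le L/2$ and $L\ge12$.
\end{itemize}
This proves (\ref{kernel}).\\

\noindent 3.\ \ Choose $n\ge1$ distinct physical points $4a\le s_1<\dots<s_n$ at the same $p_\perp$, and define
\begin{equation}
\begin{gathered}
\Lambda=\sum_{i}c_i\,\Lambda(s_i),\qquad c_i=\prod_{j\ne i}\frac{s_j}{s_j-s_i},\qquad
\varphi(y)=\prod_i\frac{s_i}{s_i+\tau(y)},\\
k(y)=h\,\varphi,\qquad \bar s=\sup_{y\ge3\mu^2}\,(y+2a)\,\varphi(y).
\end{gathered}
\end{equation}

\noindent\underline{The main inequality.} Under assumptions (i)--(iii),
\begin{equation}
\boxed{\ \alpha+\beta=\Lambda+\int k\,dw_1+E,\qquad -\frac34\,\bar sI\ \le\ E\ \le\ \frac14\,\bar sI\ }
\label{main}
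\end{equation}

To prove this, expand in partial fractions: $\varphi=\sum_ic_is_i/(s_i+\tau)$. Setting $\tau=0$ shows that $\sum_ic_i=1$. Take the real part of (\ref{hyp}) at each $s_i$ and sum with the weights $c_i$. This gives the equality in (\ref{main}), with
\[
E=\sum_{J\ge2}\int\varphi\,hQ_J\,dw_J .
\]
Since $\varphi>0$, inequality (\ref{kernel}) places the integrand between $-\frac34\bar s\kappa_J$ and $\frac14\bar s\kappa_J$. The sum rule (\ref{sr}) completes the proof.

The constant $\bar s$ is elementary. From $y=\tau+ay/(y+a)$ we have $y+2a<\tau+3a$. Maximizing over $\tau$ gives
\[
\bar s\le s_1\quad(n=1),\qquad
\bar s\le\frac{s_1s_2}{\left(\sqrt{s_1-3a}+\sqrt{s_2-3a}\,\right)^2}\quad(n=2).
\]

For $n=1$ the constants leave almost no room for improvement on the basis of (\ref{sr}) and positivity. As $y\to\infty$ one has $\xi_y\to1$ and $(y+2a)\varphi\to s_1$. A heavy state with $J=2$ then has $Q_2\to-3$ and $y\kappa_2\to2$, so its contributions to $E$ and to $s_1I$ are in the ratio $-3/4$. For $J=3$ one has $Q_3\to6$ and $y\kappa_3\to25/2$, and the ratio is $6/25$.\\

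\noindent\underline{No input from the Compton channel.} The function $k(y)$ is positive and decreasing. Its largest value is
\[
k_0=k(3\mu^2)<\frac{3\mu^2+2a}{6\mu^2+2a}<1 .
\]
The Baldin sum rule gives $0\le\int k\,dw_1\le k_0(\alpha+\beta)$. Therefore
\begin{equation}
\Lambda-\frac34\,\bar sI\ \le\ \alpha+\beta\ \le\ \frac{\Lambda+\frac14\,\bar sI}{1-k_0}.
\label{pure}
\end{equation}
Both ends contain only the $\gamma\gamma\to\pi\pi$ amplitude. For $p_\perp=0$ and any $n$, the factor $1/(1-k_0)$ is below $8/3$.

The interval closes as $n$ grows. If all $s_i\le S$, then $k_0\le q^n$ and $\bar s\le s_1q^{n-1}$, with $q=S/(S+\tau(3\mu^2))<1$. So $\Lambda\to\alpha+\beta$ with an explicit error. This limit is of little practical use, because errors in the $\Lambda(s_i)$ are multiplied by up to $N=\sum_i|c_i|$. We use only $n=1$ and $n=2$.\\

\noindent\underline{The $\rho$ and $\omega$ taken from their widths.} Let $dW$ be a known part of $dw_1$, and suppose that the rest of $dw_1$ lies at $y\ge y_c$. Put
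\[
V=\int dW,\qquad \tilde\Lambda=\Lambda+\int k\,dW,\qquad k_c=k(y_c).
\]
The rest contributes between $0$ and $k_c(\alpha+\beta-V)$ to (\ref{main}). Solving for $\alpha+\beta$, we obtain
\begin{equation}
-\frac34\,\bar sI\ \le\ (\alpha+\beta)-\tilde\Lambda\ \le\ \frac{k_c(\tilde\Lambda-V)+\frac14\,\bar sI}{1-k_c}.
\label{withV}
\end{equation}
If a $J=1$ strength $\varepsilon$ below $y_c$ has been overlooked, the lower limit is unchanged. The upper limit rises by at most $\varepsilon(k_0-k_c)/(1-k_c)$, which is less than $\varepsilon$.

A narrow vector meson of mass $m_V$ contributes $24\mu m_V^3\Gamma_{V\to\pi\gamma}/(m_V^2-\mu^2)^4$ to $V$. We take the widths 0.72 MeV for $\omega$ and 0.07 MeV for $\rho$ \cite{PDG}, and the physical pion masses. This gives $V=0.76$ for $\pi^0$ and $V=0.07$ for $\pi^+$. Below we set $y_c=1\ {\rm GeV}^2$.\\

\noindent\underline{The size of $I$.} In a data analysis $I$ should be evaluated from (\ref{obs}). Here we only estimate it, keeping the isoscalar D--wave, which is common to both reactions.

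Below the $K\bar K$ threshold, Watson's theorem gives ${\rm Im}\,F=R\tan\delta^0_2$. Here $R$ is the real part of the isoscalar D--wave amplitude, Born term included. We use
\[
R=\frac23\,\frac{\mu}{2\pi}\,\frac{8e^2}{s^2}\cdot\frac{15}{16}\int_{-1}^{1}\frac{(1-z^2)^2\,dz}{1-(1-4\mu^2/s)z^2}\ +\ 0.6 .
\]
The constant 0.6 stands for the non--Born part and supplies only about 0.03 of the result. With the phase shift of \cite{KPY}, Eq.~(3.3), we have:
\begin{center}
\begin{tabular}{c|ccccccc}
$\sqrt s$ (GeV) & 0.4 & 0.5 & 0.6 & 0.7 & 0.8 & 0.9 & 0.99\\ \hline
$\tan\delta^0_2$ & 0.0013 & 0.006 & 0.017 & 0.037 & 0.072 & 0.13 & 0.22\\
$R$ & 36 & 15.7 & 8.1 & 4.7 & 3.0 & 2.1 & 1.65\\
${\rm Im}\,F$ & 0.05 & 0.09 & 0.14 & 0.17 & 0.22 & 0.28 & 0.37
\end{tabular}
\end{center}
The trapezoidal rule gives about $0.24\ {\rm GeV}^{-2}$ for this region.

The $f_2(1270)$, treated as narrow, adds $80\mu\sqrt{\Gamma_{\gamma\gamma}\Gamma_{\pi\pi}}/m_f^7\simeq0.11\ {\rm GeV}^{-2}$ for $\Gamma_{\gamma\gamma}=2.9$ keV and $\Gamma_{\pi\pi}=157$ MeV. To allow for the omitted waves we round the sum up to $I=0.4\ {\rm GeV}^{-2}$. This number is an estimate and not a bound.

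The next table gives the limits (\ref{withV}) for this $I$ and for $\tilde\Lambda-V=0.24$, the size suggested by (\ref{kps}).
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\sqrt{s_i}$ (GeV) & $p_\perp$ (GeV) & $\bar s$ (GeV$^2$) & $k_c$ & $N$ & $(\alpha+\beta)-\tilde\Lambda$\\ \hline
0.9 & 0.35 & 0.81 & 0.27 & 1 & $[-0.25,\ +0.20]$\\
0.9,\ 1.3 & 0.35 & 0.45 & 0.18 & 2.8 & $[-0.14,\ +0.11]$\\
0.6 & 0.20 & 0.36 & 0.15 & 1 & $[-0.11,\ +0.09]$\\
0.6,\ 1.2 & 0.20 & 0.22 & 0.09 & 1.7 & $[-0.07,\ +0.05]$
\end{tabular}
\end{center}
The first two rows use energies inside the range fitted in \cite{KPS94}. The last two use the lower end of the Belle $\pi^0\pi^0$ data \cite{Belle}.\\

\noindent\underline{The fits of Ref.~\cite{KPS94}.} Consider an amplitude made of the Born term, the $\rho$ and $\omega$ poles, a constant, and a function of $s$ with only a right--hand cut. It satisfies (\ref{hyp}) with $dw_1=dW$ and no other $dw_J$. Its $\tilde\Lambda$ therefore equals its value at $s=0$, for any $s_i$ and $p_\perp$. The numbers (\ref{kps}) are thus estimates of $\tilde\Lambda$, and (\ref{withV}) relates them to the true polarizabilities.

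Suppose that these fits reproduce the quantities (\ref{obs}) at 0.9 and 1.3 GeV. With $I=0.4\ {\rm GeV}^{-2}$, their central values then correspond to
\begin{equation}
\begin{array}{ll}
0.86\le(\alpha+\beta)^{\pi^0}\le1.11 & \mbox{(Crystal Ball)},\\[1mm]
0.08\le(\alpha+\beta)^{\pi^+}\le0.31 & \mbox{(MARK-II)},\\[1mm]
0.16\le(\alpha+\beta)^{\pi^+}\le0.41 & \mbox{(CELLO)}.
\end{array}
\label{num}
\end{equation}
These intervals show only the crossed--channel uncertainty. The experimental error of $\tilde\Lambda$ must be added, and it may exceed the statistical errors in (\ref{kps}).\\

\noindent 4.\ \ The main result is (\ref{main}), with its consequences (\ref{pure}) and (\ref{withV}). Earlier extractions assessed the left--hand cut by trying several models. These inequalities cover every Compton spectrum allowed by unitarity and crossing, including continua and arbitrarily high spins. In particular, they give an upper limit on $\alpha+\beta$ from the two--photon amplitude with no such model.

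They also make precise the stability noticed in \cite{KPS94}. An omitted exchange with $J=1$ above $y_c$ biases the result by at most the fraction $k_c$ of its own Baldin contribution. Exchanges with $J\ge2$ can cause a bias of either sign. They must, however, produce an absorptive part in $\gamma\gamma\to\pi\pi$, and this limits their combined effect.

With our estimate of $I$, the two--energy intervals have full widths of 0.25 and 0.12. The changes of model tried in \cite{KPS95} and \cite{DP} moved the $\pi^0$ value by 0.30 and 0.94. The error $\pm0.03$ of \cite{FK} is smaller than our intervals, but it refers to a fixed set of exchanges.

We have not obtained new central values. The inequalities are proved under (i)--(iii), whereas the table and (\ref{num}) also rest on the estimate of $I$ and on the saturation of the $J=1$ wave below 1 GeV by $\rho$ and $\omega$. Equation (\ref{num}) further rests on the old fits. A complete determination requires $\Lambda(s_i)$ and $I$, with their errors, from a partial--wave analysis of present data. The table shows that separating the helicity 2 amplitude near 0.6 GeV would bring the largest gain.

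\end{document}
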